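\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{problem}[definition]{Problem}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\bf The distance-regular graphs of large diameter with the intersection numbers of a twisted Grassmann graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Grassmann graph $J_q(2D+1,D)$ is not determined by its intersection numbers, because it shares them with the twisted Grassmann graph of Van Dam and Koolen. We show that for large $D$ there is no third example. More precisely, there is a constant $D_0$, independent of $q$, such that for $D\ge D_0$ every distance-regular graph with these intersection numbers is isomorphic to one of the two graphs. We assume nothing about automorphisms, local structure, or the subconstituent algebra. We also deduce that for $D\ge D_0$ the twisted Grassmann graphs are the only exceptions to the characterization of the graphs $J_q(n,D)$ by their intersection numbers. The proof uses the $Q$-polynomial property to put a geometry on the large cliques, and recovers a projective space and a hyperplane from that geometry.
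\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite connected graph with distance function $\partial$ and diameter $D$. Write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $\Gamma(x)=\Gamma_1(x)$. The graph is {\it distance-regular} if, whenever $\partial(x,y)=i$, the numbers $c_i,a_i,b_i$ of neighbors of $y$ in $\Gamma_{i-1}(x),\Gamma_i(x),\Gamma_{i+1}(x)$ depend only on $i$. For an integer $q\ge2$ put $[i]=(q^i-1)/(q-1)$.

\begin{definition}
A distance-regular graph of diameter $D$ has classical parameters $(D,q,\alpha,\beta)$ if
\[
c_i=[i](1+\alpha[i-1]),\qquad b_i=([D]-[i])(\beta-\alpha[i])\qquad(0\le i\le D).
\]
\end{definition}

Such a graph gives a $P$- and $Q$-polynomial association scheme. Bannai and Ito \cite{BI} proposed to classify these schemes for large diameter, and the same schemes led Ito, Tanabe and Terwilliger to tridiagonal pairs \cite{ITT}. We are concerned with the following two examples.

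\begin{example}
Let $V$ be a vector space of dimension $n\ge 2D$ over $\mathbb F_q$. The Grassmann graph $J_q(n,D)$ has the $D$-subspaces of $V$ as vertices, two being adjacent if they meet in dimension $D-1$. It has classical parameters $(D,q,q,q[n-D])$.
\end{example}

\begin{example}\label{ex:tw}
Let $\dim V=2D+1$, and let $V_0$ be a hyperplane of $V$. The twisted Grassmann graph $\tilde J_q(2D+1,D)$ has as vertices the $(D+1)$-subspaces of $V$ not contained in $V_0$ and the $(D-1)$-subspaces of $V_0$. Two distinct vertices are adjacent if some $D$-subspace is incident with both. This graph is distance-regular, with the intersection numbers of $J_q(2D+1,D)$, and it is not vertex-transitive {\rm\cite{vDK}}.
\end{example}

Metsch \cite{M95} showed that for $D\ge3$ the graph $J_q(n,D)$ is determined by its intersection numbers, except possibly when $n\in\{2D,2D+1\}$, when $n=2D+2$ and $q\le3$, or when $n=2D+3$ and $q=2$. The last case was settled by Koolen, Lv and Gavrilyuk \cite{KLG}. Gavrilyuk and Koolen \cite{GK} settled $n=2D$ for $D\ge9$. For $n=2D+1$ uniqueness is false by Example \ref{ex:tw}, and to our knowledge the graphs have not been classified for any $q$ and any $D\ge3$. We prove the following.

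\begin{theorem}\label{thm:main}
There is an absolute constant $D_0$ with the following property. If $D\ge D_0$ and $q$ is a prime power, then a distance-regular graph with the intersection numbers of $J_q(2D+1,D)$ is isomorphic to $J_q(2D+1,D)$ or to $\tilde J_q(2D+1,D)$.
\end{theorem}

The proof gives a little more at no extra cost.

\begin{theorem}\label{thm:gen}
Let $\Gamma$ have classical parameters $(D,q,q,\beta)$, where $D\ge D_0$, $q\ge2$ is an integer, and $\beta\ge q[D+1]$. Then $\Gamma$ is a Grassmann graph or a twisted Grassmann graph.
\end{theorem}

We take $D_0\ge9$. Together with \cite{GK} we then obtain the following.

\begin{corollary}
For $D\ge D_0$ and $n\ge2D$, a distance-regular graph with the intersection numbers of $J_q(n,D)$ is $J_q(n,D)$, or else $n=2D+1$ and it is $\tilde J_q(2D+1,D)$.
\end{corollary}

The idea is as follows. In Example \ref{ex:tw} every $D$-subspace of $V$ gives a large clique. A subspace of dimension $D\pm1$ need not be a vertex, but it still gives a family of mutually close cliques. We define such families, called pencils, in an arbitrary graph with the given parameters. Sections 3--6 establish counting rules for them. Sections 7--10 use these rules to find the exact clique structure, and Section 11 recovers $V$ and $V_0$.

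\section{Conventions and quoted results}

By Metsch \cite[Corollary 1.3]{M99} (see also \cite[Section 1]{LK}), a distance-regular graph with classical parameters $(D,q,q,\beta)$, $D\ge3$, $q\ge 2$ and $\beta\ge\frac83(q^2+2q)[D]$ is a Grassmann graph. So we may work in the following setting.

\begin{definition}\label{def:setup}
In Sections 2--11, $\Gamma$ has classical parameters $(D,q,q,\beta)$ with $q\ge2$ and $q[D+1]\le\beta<\frac83(q^2+2q)[D]$. We put $\Lambda=q^D$ and $k=b_0$.
\end{definition}

We have $c_i=[i]^2$, $a_i\le[i]a_1$, and
\begin{equation}\label{eq:par}
k=\beta[D],\qquad a_1=\beta+q[D]-q-1,\qquad a_2=(q+1)(a_1-q^2-q).
\end{equation}
Since $\beta>q^2[D]$, we also have
\begin{equation}\label{eq:ak}
(a_1+q+1)^2\ge(q+1)^2k.
\end{equation}

By $O(Y)$ we mean a number or vector of size at most $q^CY$, where $C$ is an absolute constant. {\it Bounded} means $O(1)$. Thus $a_1=O(\Lambda)$ and $\Lambda=O(a_1)$. Through Section 6, $X\simeq Y$ means $X-Y=O(\Lambda^{-1/4})$; from Section 7 on it means $X-Y=O(\Lambda^{-1/5})$. Only finitely many constants $C$ occur, and $D_0$ is chosen large compared with all of them. In particular, two rational numbers with bounded denominators that differ by $O(\Lambda^{-1/10})$ are equal. We refer to this as {\it rounding}.

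For $\partial(x,w)=j$ put $C(x,w)=\Gamma(x)\cap\Gamma_{j-1}(w)$ and $A(x,w)=\Gamma(x)\cap\Gamma_j(w)$.

\begin{lemma}
There are Euclidean vectors $\hat x$ $(x\in\Gamma)$ with $\ip{\hat x}{\hat y}=q^{-\partial(x,y)}$. They satisfy
\begin{align}
\sum_{u\in C(x,w)}\hat u-\sum_{v\in C(w,x)}\hat v&=q[j-2][j](\hat x-\hat w)&&(\partial(x,w)=j\ge3),\label{eq:C}\\
\sum_{u\in A(x,w)}\hat u-\sum_{v\in A(w,x)}\hat v&=\frac{a_2}{q+1}(\hat x-\hat w)&&(\partial(x,w)=2).\label{eq:A}
\end{align}
\end{lemma}

\begin{proof}
By \cite[Corollary 8.4.2]{BCN}, $\Gamma$ is $Q$-polynomial with respect to a primitive idempotent $E$ whose dual eigenvalue $\theta_i^*$ is an affine function of $q^{-i}$. So the matrix $(q^{-\partial(x,y)})$ is a combination of $E$ and the all-ones matrix. Both coefficients are positive, because $\theta^*_0>\theta^*_1$ and the row sums are positive. Hence it is a Gram matrix.

Terwilliger's balanced set condition \cite[Theorem 3.3]{T} states that for $\partial(x,w)=j$,
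\[
\sum_{u\in\Gamma(x)\cap\Gamma_i(w)}Eu-\sum_{v\in\Gamma(w)\cap\Gamma_i(x)}Ev=|\Gamma(x)\cap\Gamma_i(w)|\,\frac{\theta_1^*-\theta_i^*}{\theta_0^*-\theta_j^*}\,(Ex-Ew).
\]
The coefficients on each side sum to zero, so the same relation holds for our vectors. Take $i=j-1$ and $i=j=2$.
\end{proof}

We shall use the following theorem of Ray-Chaudhuri and Sprague three times.

\begin{theorem}[\cite{RS}, {\cite[Theorem 9.3.9]{BCN}}]\label{thm:RS}
Let $q\ge2$. Suppose a finite connected partial linear space satisfies the following.
\begin{enumerate}
\item Each line has at least $q^2+q+1$ points, and each point is on more than $q+1$ lines.
\item A point off a line is collinear with $0$ or $q+1$ of its points.
\item If the points $p,p'$ are at distance $2$, then exactly $q+1$ lines through $p$ contain a point collinear with $p'$.
\end{enumerate}
Then $q$ is a prime power, and for some $e$ the points and lines are the $e$-subspaces and $(e+1)$-subspaces of a vector space over $\mathbb F_q$.
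\end{theorem}

Given (ii), condition (iii) says that $p,p'$ have $(q+1)^2$ common neighbors. So it is symmetric in $p$ and $p'$.

\section{Large cliques}

\begin{definition}
A large clique of a graph is a maximal clique with at least $\Lambda^{1/2}$ vertices. For a large clique $L$ of $\Gamma$ put $\ell_L=|L|-1$, and let $\hat L$ be the mean of the $\hat y$, $y\in L$. If each of $U,W$ is a vertex or a large clique, let $\rho(U,W)$ be the largest distance from a vertex of $U$ to a vertex of $W$. A vertex $z$ is near $L$ if $\rho(z,L)=2$. In that case $n(z,L)$ denotes the number of neighbors of $z$ in $L$, which may be zero.
\end{definition}

If $\rho(w,L)=i$, then at most $c_i$ vertices of $L$ are at distance less than $i$ from $w$, because they are all adjacent to a vertex at distance $i$. So a vertex outside $L$ has at most $c_2$ neighbors in $L$, and two large cliques share at most $c_2$ vertices. It also follows that
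\begin{equation}\label{eq:ip}
\ip{\hat U}{\hat W}=q^{-\rho(U,W)}+O(\Lambda^{-1/2})\qquad\mbox{if }\rho(U,W)\le3.
\end{equation}
The next result has no error terms.

\begin{theorem}\label{thm:sum}
Let $L$ be a large clique, $\ell=\ell_L$, and $\sigma=(\ell-q[D])(\beta-\ell)$. For $z$ near $L$ put $\delta_z=n(z,L)-q-1$. Then
\[
\sum_z\delta_z=\sigma,\qquad\qquad\sum_z\delta_z^2=(\ell-q)\sigma .
\]
Hence $q[D]\le\ell\le\beta$. Moreover, if the $\delta_z$ are all $\ge0$ or all $\le0$, then they all vanish.
\end{theorem}

\begin{proof}
Fix $x\in L$. Put $F(w)=q^{-\rho(w,L)}$, and let $m_j(x')$ be the mean of $F$ on $\Gamma_j(x')$. Suppose $\partial(x,x')\le1$, $3\le j\le5$ and $w\in\Gamma_j(x')$. Relation (\ref{eq:C}) for $x',w$ involves boundedly many vertices, each with $\rho(\cdot,L)\le8$. So some $y\in L$ has distance $\rho(\cdot,L)$ from all of them. Taking the inner product with $\hat y$, we see that (\ref{eq:C}) holds with $F(u)$ in place of $\hat u$. Averaging over $w$ gives
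\[
[j]\bigl(m_1(x')-m_{j-1}(x')\bigr)=q[j-2]\bigl(m_0(x')-m_j(x')\bigr).
\]
This recurrence has the solutions $1,q^{-j},q^j$. So $m_j(x')$ is a combination of these for $0\le j\le5$.

Write $m_j=m_j(x)=\mu_0+\mu_1q^{-j}+\mu_2q^j$. By distance-regularity,
\[
c_jm_{j-1}+a_jm_j+b_jm_{j+1}=\sum_{x'\in\Gamma(x)}m_j(x')\qquad(0\le j\le4).
\]
Both sides are combinations of $q^{-j},1,q^j,q^{2j},q^{3j}$, so their coefficients agree. The coefficient of $q^{3j}$ is $\mu_2(q-q^{-1})/(q-1)$ on the left and $0$ on the right. Thus $\mu_2=0$.

Now $q^{j+1}m_j=1+(q-1)p_j$, where $p_j$ is the proportion of $w\in\Gamma_j(x)$ with $\rho(w,L)=j$. So $p_j$ is an affine function of $q^j$. From $p_0=0$ and $p_1=\ell/k$ we get $p_2=(q+1)\ell/k$. Hence exactly $k-\ell+\ell b_1/(q+1)$ vertices are near $L$. Writing $n=n(z,L)$ and counting edges and triangles, we also have
\begin{equation}\label{eq:mom}
\sum_zn=(\ell+1)(k-\ell),\qquad\sum_zn(n-1)=(\ell+1)\ell(a_1+1-\ell).
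\end{equation}
By (\ref{eq:par}) these counts give $\sum\delta_z=\sigma$ and $\sum n\delta_z=(\ell+1)\sigma$. The two formulas follow, and so $\sigma\ge0$. If all $\delta_z\le0$, then $\sigma\le0$. If all $\delta_z\ge0$, then $(\ell-q)\sigma\le c_2\sigma$. In both cases $\sigma=0$.
\end{proof}

\section{Weights}

The following lemma is a form of the Bose--Laskar argument \cite{BL}.

\begin{lemma}\label{lem:cover}
Consider a graph in which any two nonadjacent vertices have boundedly many common neighbors, and a set $W$ of its vertices. Suppose there are vectors $v$ and $v_u$ $(u\in W)$ of length at most $1$ such that $\ip{v_u}{v}\ge q^{-4}$, and $\ip{v_u}{v_{u'}}\simeq0$ for distinct nonadjacent $u,u'$. Then boundedly many large cliques have at least $\frac12\Lambda^{1/2}$ vertices in $W$, and all but $O(\Lambda^{1/2})$ vertices of $W$ lie in exactly one of them.
\end{lemma}

\begin{proof}
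Let $u_1,\dots,u_m$ be a coclique of maximum size in $W$. The Cauchy--Schwarz inequality for $v$ and $\sum v_{u_i}$ gives $m^2q^{-8}\le m+m^2O(\Lambda^{-1/4})$, so $m$ is bounded. Boundedly many vertices are adjacent to two of the $u_i$. The vertices of $W$ adjacent to $u_i$ and to no other $u_j$ form a clique, since $m$ is maximum. So $W$ is a union of boundedly many cliques.

A vertex outside a maximal clique has boundedly many neighbors in it. So each large clique in the statement contains one of the covering cliques and is the only maximal clique containing it. Conversely, each covering clique with at least $\Lambda^{1/2}$ vertices lies in such a large clique. Distinct maximal cliques have bounded intersection, and the result follows.
\end{proof}

\begin{definition}
The weight of a large clique $L$ is $\omega_L=\ell_L/a_1$. The weight of a set of large cliques is the sum of their weights. For $\partial(u,z)=2$, let $\cS_u(z)$ be the set of large cliques $L$ through $u$ such that $z$ is near $L$.
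\end{definition}

By Theorem \ref{thm:sum}, both $\omega_L^{-1}$ and $(1-\omega_L)^{-1}$ are positive and bounded.

\begin{lemma}\label{lem:weights}
The large cliques containing a given edge have weight $\simeq1$. If $\partial(u,z)=2$, then $\cS_u(z)$ has weight $\simeq q+1$, and
\begin{equation}\label{eq:bal}
\sum_{L\in\cS_u(z)}\omega_L\hat L-\sum_{K\in\cS_z(u)}\omega_K\hat K\simeq\hat u-\hat z.
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial(u,z)=j\in\{1,2\}$. Apply Lemma \ref{lem:cover} with $W=A(u,z)$, $v=\hat z$ and $v_y=\hat y-\hat u/q$. The large cliques that arise are those through $u$ with $\rho(z,L)=j$, and each has all but boundedly many of its vertices in $W$. Now divide $|W|=a_j$ and (\ref{eq:A}) by $a_1$.
\end{proof}

In particular every edge lies in at least two large cliques, and $\cS_u(z)$ has bounded size.

\begin{definition}
Large cliques $K,L$ are adjacent if $\rho(K,L)=2$. This makes the large cliques into a graph $\Gamma'$. If $z$ is near $L$, the blocks of $(z,L)$ are the large cliques through $z$ that are adjacent to $L$.
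\end{definition}

Distinct large cliques that meet are adjacent. If $u\in L$ is not adjacent to $z$, then every block of $(z,L)$ belongs to $\cS_z(u)$.

\begin{lemma}\label{lem:blocks}
The blocks of $(z,L)$ have weight $\simeq1+q\omega_L$.
\end{lemma}

\begin{proof}
Call this weight $\pi$. Take $u\in L$ not adjacent to $z$, and take the inner product of (\ref{eq:bal}) with $\hat L$. By (\ref{eq:ip}),
\[
\omega_Lq^{-1}+(q+1-\omega_L)q^{-2}-\pi q^{-2}-(q+1-\pi)q^{-3}\simeq q^{-1}-q^{-2}.
\]
Solve for $\pi$.
\end{proof}

\section{Pencils}

\begin{lemma}\label{lem:mu}
Two distinct nonadjacent large cliques $J,J'$ have boundedly many common neighbors in $\Gamma'$. If they have one, then $\rho(J,J')=3$.
\end{lemma}

\begin{proof}
Take $z\in J$ and $z'\in J'$ at distance $\rho(J,J')\ge3$. Every common neighbor lies inside the set of vertices within distance $2$ of both $z$ and $z'$. If $\rho(J,J')\ge4$ this set is bounded. Otherwise its size is at most $c_3(2+a_2+a_3)=O(\Lambda)$. Large cliques have more than $\Lambda$ vertices and bounded intersections, so the result follows.
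\end{proof}

\begin{definition}
A pencil is a large clique of $\Gamma'$. For a pencil $\xi$, let $\hat\xi$ be $q$ times the mean of the $\hat J$, $J\in\xi$.
\end{definition}

By Lemma \ref{lem:mu}, a large clique not in $\xi$ is adjacent to boundedly many members of $\xi$, and two pencils share boundedly many members. So (\ref{eq:ip}) gives the following values, with errors $O(\Lambda^{-1/2})$:
\begin{equation}\label{eq:pip}
\begin{array}{ll}
\ip{\hat\xi}{\hat\xi}=1,&\\
\ip{\hat\xi}{\hat\eta}=q^{-1}&\mbox{if $\xi\ne\eta$ have a common member},\\
\ip{\hat\xi}{\hat L}=q^{-1}&\mbox{if $L\in\xi$},\\
\ip{\hat\xi}{\hat L}=q^{-2}&\mbox{if $L\notin\xi$ is adjacent to a member of $\xi$}.
\end{array}
\end{equation}

The large cliques through a vertex $x$ form a pencil. Indeed, there are at least $k/\beta=[D]$ of them, and by Lemma \ref{lem:blocks} any other large clique is adjacent to boundedly many of them. We identify $x$ with this pencil. The two meanings of $\hat x$ then agree up to $O(\Lambda^{-1/4})$, as one sees by expanding the squared length of their difference.

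We say a vertex $z$ is {\it on} a pencil $\xi$ if $z\ne\xi$ and $z$ lies in a member of $\xi$. In this case $z$ lies in boundedly many members, and $\ip{\hat\xi}{\hat z}=q^{-1}+O(\Lambda^{-1/2})$.

\begin{lemma}\label{lem:phi}
For each pencil $\xi$ there is a number $\phi(\xi)$ such that, for every vertex $z$ on $\xi$, the members of $\xi$ through $z$ have weight $\simeq\phi(\xi)$. If $\xi$ is a vertex, then $\phi(\xi)\simeq1$.
\end{lemma}

\begin{proof}
Let $u,z$ be on $\xi$ with $\partial(u,z)=2$. The members of $\xi$ through $u$ lie in $\cS_u(z)$, and those through $z$ lie in $\cS_z(u)$. The inner product of (\ref{eq:bal}) with $\hat\xi$ shows that their weights agree up to $\simeq$. Any two vertices on $\xi$ are at distance $2$ from a third, which we can choose in a member containing neither. The last assertion is part of Lemma \ref{lem:weights}.
\end{proof}

Note that $\phi(\xi)-\omega_L\ge-O(\Lambda^{-1/4})$ for every $L\in\xi$.

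\begin{definition}
Let $z$ be near $L$. A point of $(z,L)$ is a pencil containing $L$ and at least one block. We say that the point lies on the blocks it contains.
\end{definition}

The blocks on a point $\xi$ are all its members through $z$, so they have weight $\simeq\phi(\xi)$. The points that are vertices are exactly the $n(z,L)$ neighbors of $z$ in $L$.

\begin{theorem}\label{thm:count}
The pair $(z,L)$ has boundedly many points. For each block $K$,
\begin{align}
\sum_{\xi\ {\rm on}\ K}(\phi(\xi)-\omega_L)&\simeq1+q\omega_K-\omega_L,\label{eq:P2}\\
\sum_{{\rm all\ points}\ \xi}(\phi(\xi)-\omega_L)&\simeq q+1-\omega_L.\label{eq:P3}
\end{align}
\end{theorem}

\begin{proof}
For a block $K$, apply Lemma \ref{lem:cover} in $\Gamma'$ to the common neighbors $J$ of $K$ and $L$, with $v=\hat K$ and $v_J=\hat J-\hat L/q$. We find that boundedly many pencils contain $K$ and $L$, and that they cover all but $O(\Lambda^{1/2})$ of the common neighbors. Call $J\ne L$ exceptional if it is left uncovered for some block, or if it belongs to two points. There are $O(\Lambda^{1/2})$ exceptional cliques. So we can choose $u\in L$ that is not adjacent to $z$ and lies in none of them.

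The blocks of $(u,K)$ other than $L$ are now partitioned by the points on $K$, and the part belonging to $\xi$ has weight $\simeq\phi(\xi)-\omega_L$. So Lemma \ref{lem:blocks} gives (\ref{eq:P2}). In the same way (\ref{eq:P3}) follows from the weight of $\cS_u(z)$, once we show that each $J\in\cS_u(z)$ other than $L$ is adjacent to a block of $(z,L)$.

Let $u'\in L\setminus J$ be nonadjacent to $z$. Both $u'$ and $z$ are near $J$. Take the inner product of $\hat J$ with (\ref{eq:bal}) for the pair $u',z$. It shows that the neighbors of $J$ in $\cS_{u'}(z)$ and in $\cS_z(u')$ have the same weight up to $\simeq$. The former include $L$. So $u'$ is near some block $K$ of $(z,J)$. There are boundedly many such blocks, so one of them occurs for more than $c_3$ vertices $u'$. This $K$ is adjacent to $L$, as required.
\end{proof}

\section{Tight pairs}

\begin{definition}
Two adjacent large cliques form a tight pair if at least $q+1$ pencils contain both.
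\end{definition}

\begin{lemma}\label{lem:tight}
Let $K,L$ be adjacent. If they are not tight, then $\omega_K\simeq\omega_L$. If they are tight, then the following hold.
\begin{enumerate}
\item Exactly $q+1$ pencils contain both.
\item A large clique adjacent to both belongs to exactly one of these pencils.
\item A vertex outside $K\cup L$ has at most one neighbor in $K\cap L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $p$ pencils contain both. Subtracting (\ref{eq:P2}) from the same relation with $K,L$ interchanged gives $(q+1-p)(\omega_K-\omega_L)\simeq0$. This proves the first assertion.

Now let $\xi_0,\dots,\xi_q$ contain both. We claim that
\begin{equation}\label{eq:t1}
\hat\xi_0+\cdots+\hat\xi_q\simeq q(\hat K+\hat L).
\end{equation}
Indeed, by (\ref{eq:pip}) the difference has squared length $2(q+1)-4(q+1)+2(q+1)+O(\Lambda^{-1/2})$. We take three inner products with (\ref{eq:t1}). A further pencil containing $K,L$ would give $(q+1)/q\simeq2$, which proves (i). A common neighbor belonging to $m$ of the $\xi_i$ gives $q+1+m(q-1)=2q$, so $m=1$. A vertex violating (iii) would give $2/q$ on the right and at least $2/q+(q-1)/q^2$ on the left, up to $\simeq$.
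\end{proof}

\begin{lemma}\label{lem:dual}
Let the vertex $z$ be on the pencil $\xi$, and lie in exactly $c$ of its members.
\begin{enumerate}
\item $c\le q+1$.
\item If $c=q+1$, and $z$ is on a pencil $\eta\ne\xi$ that shares a member with $\xi$, then $\eta$ contains exactly one of these $c$ members.
\item If $c\le q$, then $\phi(\xi)\le1+O(\Lambda^{-1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $K_0,\dots,K_q\in\xi$ contain $z$. Computing the squared length as before, we get $\hat K_0+\cdots+\hat K_q\simeq\hat z+\hat\xi$. The inner product with a further member through $z$ would give $(q+1)/q^2\simeq2/q$, which proves (i). The inner product with $\hat\eta$ gives (ii).

For (iii), note that boundedly many pencils contain two of the $c$ members. Choose $L\in\xi$ with $z\notin L$ such that $L$ belongs to none of these pencils except $\xi$. Then each point $\ne\xi$ of $(z,L)$ is on at most one of the $c$ blocks on $\xi$. Sum (\ref{eq:P2}) over these blocks, omitting the term of $\xi$, and compare with (\ref{eq:P3}). With $\phi=\phi(\xi)$ we get $c+q\phi-c\phi\le q+1-\phi+O(\Lambda^{-1/4})$. That is, $(q+1-c)(\phi-1)\le O(\Lambda^{-1/4})$.
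\end{proof}

\section{Light and heavy cliques}

\begin{lemma}\label{lem:omega}
There is a number $\omega\le1/2$ such that each large clique has weight $\simeq\omega$ or $\simeq1-\omega$.
\end{lemma}

\begin{proof}
If an edge lies in three or more large cliques, then no two of them are tight, by Lemma \ref{lem:tight}(ii) applied to the ends of the edge. So two large cliques sharing an edge have equal or complementary weights, up to $O(\Lambda^{-1/4})$. It suffices to join any two large cliques by a chain of $O(D^2)$ such pairs.

Fix a vertex $x$. By \cite[Theorem 4.4.3]{BCN}, the second largest eigenvalue of the graph on $\Gamma(x)$ is at most $-1-b_1/(1+\theta)$, where $\theta=-[D]$ is the least eigenvalue of $\Gamma$. This bound equals $a_1-q[D]$. So if $T\subseteq\Gamma(x)$ and $|T|\le k/2$, then at least $q[D]|T|/2$ edges of $\Gamma(x)$ leave $T$. By the proof of Lemma \ref{lem:weights}, all but $O(\Lambda^{1/2})|T|$ of them lie in a large clique through $x$. Adding the ends of these edges to $T$ multiplies its size by at least $1+q^{-C}$. Starting from one vertex, we therefore exceed $k/2$ in $O(D)$ steps. Hence any two large cliques through $x$ are joined by a chain of length $O(D)$. Now follow a path of length at most $D$ in $\Gamma$.
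\end{proof}

\begin{lemma}\label{lem:uni}
Let $1\le s\le q$ be an integer. Suppose $L$ and all blocks of $(z,L)$ have weight $1/(s+1)+O(\Lambda^{-1/10})$. For a point $\xi$, let $d=d(\xi)$ be one less than the number of blocks on $\xi$. Then there are $s+q+1$ blocks, the sum of $d$ over the points on any block is $s+q$, and
\begin{equation}\label{eq:d}
\sum_\xi d=s+q(s+1),\qquad\sum_\xi d(d-1)=s(s-1)+q(q-1).
\end{equation}
Each point has $d\le s$ or $d=q$, and the vertices among the points have $d=s$.
\end{lemma}

\begin{proof}
Round Lemma \ref{lem:blocks}, (\ref{eq:P2}) and (\ref{eq:P3}). Summing over the blocks gives $\sum d(d+1)=(s+q+1)(s+q)$, and hence the second formula. The last sentence follows from Lemmas \ref{lem:dual} and \ref{lem:phi}.
\end{proof}

\begin{theorem}\label{thm:two}
In Lemma \ref{lem:omega} both weights occur, and $1-2\omega>\Lambda^{-1/10}$.
\end{theorem}

\begin{proof}
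Suppose not. In this proof we suppress errors $O(\Lambda^{-1/10})$. Every edge lies in the same number $s+1$ of large cliques, where $1\le s\le q$, and all weights are $1/(s+1)$. Fix $L$, and choose uniformly a pair of adjacent vertices $x\in L$, $z\notin L$. By (\ref{eq:mom}) and (\ref{eq:ak}), the mean of $n(z,L)-1$ is
\begin{equation}\label{eq:mean}
\frac{\ell_L(a_1+1-\ell_L)}{k-\ell_L}\ \ge\ \frac{s(q+1)^2}{(s+1)^2}.
\end{equation}
By rounding, some $z$ has $n-1\ge s(q+1)^2/(s+1)^2$, where $n=n(z,L)$.

If $s=1$, then (\ref{eq:d}) gives a point with $d=q$, and then $n\le q+1$. This contradicts $(q+1)^2/4>q$. So $s\ge2$. Now (\ref{eq:d}) gives $(n-1)s(s-1)\le q(q-1)$, whence
\[
s^2(s-1)(q+1)^2\le(s+1)^2q(q-1).
\]
This forces $s=2$ and $q\ge4$. A point with $d=q$ would force $n\le1$ by (\ref{eq:d}), so all points have $d\le2$. Then $0\le\sum d(2-d)=4q-q^2$. Thus $s=2$ and $q=4$.

In this case $n(z,L)\le7$ for all $z$, and by (\ref{eq:mean}) the mean of $7-n(z,L)$ is at most $4/9$. So $n(z,L)=7$ with probability at least $5/9$. Next choose at random one of the three large cliques $K$ through $x,z$, and then a vertex $v\in K\setminus L$. The pair $(x,v)$ is again uniformly distributed.

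Condition on a vertex $z$ with $n(z,L)=7$. By Lemma \ref{lem:uni} each of its seven blocks contains three vertices of $L$, so $K$ is uniform among the blocks. A vertex of $L$ not adjacent to $z$ has $c_2-7=18$ common neighbors with $z$ outside $L$. All but boundedly many vertices $v$ of a block have $n(v,L)-3$ neighbors in $L\setminus\Gamma(z)$. Counting these edges, we find that the conditional mean of $n(v,L)-3$ is at most $18/7$. So the conditional mean of $7-n(v,L)$ is at least $10/7$. This gives $\frac59\cdot\frac{10}7\le\frac49$, a contradiction.
\end{proof}

\begin{definition}
A large clique is light if its weight is $\simeq\omega$, and heavy otherwise. An edge is plain if it lies in exactly two large cliques, one light and one heavy. Any other edge is a cross edge.
\end{definition}

By Theorem \ref{thm:two} there is no integer $c$ with $c(1-\omega)\simeq1$. So a cross edge lies only in light cliques, and in at least three of them. By Lemma \ref{lem:tight}, a light clique and a heavy clique that are adjacent form a tight pair.

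\section{The position of a vertex near a clique}

\begin{lemma}\label{lem:mixed}
A pencil $\xi$ containing a light clique $K$ and a heavy clique $H$ has $\phi(\xi)\simeq1$.
\end{lemma}

\begin{proof}
Suppose some vertex on $\xi$ lies in both a light and a heavy member. By Lemma \ref{lem:tight}(ii) it lies in no third member, so $\phi(\xi)\simeq1$. Otherwise, by looking at vertices of $K$ and of $H$ we get $\phi(\xi)\simeq c\,\omega\simeq c'(1-\omega)$ for positive integers $c,c'$. If $c'\ge2$, then $c=c'=q+1$ by Lemma \ref{lem:dual}, which is absurd. So in all cases $\phi(\xi)\simeq1$ or $\phi(\xi)\simeq1-\omega$. By (\ref{eq:P2}), the values of $\phi$ on the $q+1$ pencils containing $K$ and $H$ have sum $\simeq q+1$. Hence they are all $\simeq1$.
\end{proof}

\begin{theorem}\label{thm:conf}
Let $z$ be near $L$. Then $(z,L)$ is of one of the following three types.
\begin{enumerate}
\item {\rm Regular.} One block $M$ has weight $\simeq1-\omega_L$, and the remaining $q+1$ blocks have weight $\simeq\omega_L$. There are $q+1$ points on $M$, and incidence matches them bijectively with the remaining blocks. One further point, the apex, is on all the remaining blocks. Every other point has $\phi\simeq\omega_L$, and so is not a vertex.
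\item {\rm Planar.} $L$ is heavy, all blocks are light, $\omega\simeq1/(q+1)$, and the points and blocks form a projective plane of order $q$.
\item {\rm Uniform.} $L$ and all blocks are light.
\end{enumerate}
\end{theorem}

\begin{proof}
If all blocks have weight $\simeq\omega_L$, then $1/\omega_L$ is $\simeq$ an integer by Lemma \ref{lem:blocks}, and we have (iii). So let $M$ be a block of weight $\simeq1-\omega_L$. It carries $q+1$ points, each with $\phi\simeq1$. By Lemma \ref{lem:tight}(ii) every other block is on exactly one of them. By (\ref{eq:P3}), the sum of $\phi-\omega_L$ over the points off $M$ is $\simeq q\omega_L$.

Suppose some block $K$ has weight $\simeq\omega_L$. By (\ref{eq:P2}), the points on $K$ and off $M$ already contribute $q\omega_L$ to this sum. So every point off both $K$ and $M$ has $\phi\simeq\omega_L$. A second block $M'$ of weight $\simeq1-\omega_L$ would therefore share $q\ge2$ points with $K$, against Lemma \ref{lem:tight}(ii) for $M',L$. So all blocks other than $M$ have weight $\simeq\omega_L$, and each point on $M$ is on exactly one of them. A point off $M$ that is on all $q+1$ of them has $\phi-\omega_L\simeq q\omega_L$. So there is exactly one such point, and we have (i).

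Suppose finally that all blocks have weight $\simeq1-\omega_L$. Then every point has $\phi\simeq1$. So the blocks are light, and each point is on $t$ of them, where $t\omega\simeq1$. By (\ref{eq:P3}) there are $qt+1$ points. By Lemma \ref{lem:tight}, each block carries $q+1$ points and two blocks share exactly one point. So the $t$ blocks on a point $\xi$ cover all points. By Lemma \ref{lem:blocks} there is a block not on $\xi$. It meets each of these $t$ blocks once, so $t=q+1$, and we have (ii).
\end{proof}

If $L$ is heavy and $(z,L)$ is regular, then the apex has $\phi>3/2$. So it is not a vertex, and the neighbors of $z$ in $L$ are the vertices of $M\cap L$.

\begin{corollary}\label{cor:gr}
If $\Gamma$ has no cross edge, then $\Gamma$ is a Grassmann graph.
\end{corollary}

\begin{proof}
Suppose $n(z,L)\ge1$. Then $(z,L)$ has a light and a heavy block, so it is regular. Its apex is on at least three blocks and so is not a vertex. Thus $n(z,L)\le q+1$ for all $z$ near $L$, and equality holds by Theorem \ref{thm:sum}. Each edge lies in one heavy clique and $c_2=(q+1)^2$. So Theorem \ref{thm:RS} applies, with the heavy cliques as lines.
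\end{proof}

\section{Cross edges}

\begin{definition}
In Sections 9--11 we assume that $\Gamma$ has a cross edge. If a vertex $u$ is on a pencil and lies in $q+1$ of its light members, we call this set of $q+1$ cliques a fan at $u$.
\end{definition}

By Lemma \ref{lem:dual}(ii), the fans at $u$ of two different pencils share at most one clique. In particular a fan determines its pencil.

Since $\Gamma$ is connected, some vertex $x$ lies in a heavy clique $H$ and on a cross edge $xz$. The pair $(z,H)$ has at least three light blocks, so it is planar. Thus $\omega\simeq1/(q+1)$. Consequently the cliques through a cross edge form a fan at either end. Moreover, by rounding, every set $\cS_u(z)$ satisfies
\begin{equation}\label{eq:comp}
\#\{\mbox{light members}\}+q\cdot\#\{\mbox{heavy members}\}=(q+1)^2 .
\end{equation}
By Lemma \ref{lem:uni} with $s=q$, a uniform pair $(z,L)$ has $2q+1$ blocks and $n(z,L)\le2$.

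\begin{lemma}\label{lem:kinds}
Let $\partial(u,z)=2$. Then one of the following holds.
\begin{enumerate}
\item Each of $\cS_u(z),\cS_z(u)$ has $q+1$ light and $q+1$ heavy members. The pairs $(z,H)$ and $(u,H')$ are regular for all heavy $H\in\cS_u(z)$ and $H'\in\cS_z(u)$.
\item Each has $q^2+q+1$ light members and one heavy member, and these pairs are planar.
\end{enumerate}
Moreover, $(z,L)$ is regular whenever $L$ is light and $z$ is near $L$.
\end{lemma}

\begin{proof}
We first show that $\cS_u(z)$ has a heavy member. Otherwise it consists of $(q+1)^2$ light cliques, and it contains a fan for each of the $(q+1)^2$ common neighbors of $u$ and $z$. So some $L\in\cS_u(z)$ has $n(z,L)\ge q+1\ge3$. Then $(z,L)$ is regular, and has a heavy block $H'$. The blocks of $(u,H')$ lie in $\cS_u(z)$, so this pair is planar. Its points give $q^2+q+1$ fans, which cover all pairs of its blocks. Any other fan in $\cS_u(z)$ contains at most one of these blocks, and hence all $q$ remaining cliques. So there is at most one other fan. This gives $(q+1)^2\le q^2+q+2$, which is false. By symmetry $\cS_z(u)$ also has a heavy member.

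Suppose some heavy $H\in\cS_u(z)$ is adjacent to some heavy $H'\in\cS_z(u)$. Then $(z,H)$ and $(u,H')$ are regular, so both sets have at least $q+1$ heavy members. Let $M$ be the light block of $(u,H')$. Then $(z,M)$ has the heavy block $H'$, so it is regular, and $\cS_z(u)$ has at least $q+1$ light members. By symmetry and (\ref{eq:comp}) the numbers are as in (i), and they leave no room for a planar pair. If no such $H,H'$ are adjacent, then all the pairs are planar, and (\ref{eq:comp}) gives (ii).

Finally let $L$ be light, and take $u\in L$ not adjacent to $z$. In case (i), $(z,L)$ has fewer than $2q+1$ light blocks. In case (ii), $L$ is adjacent to the heavy member of $\cS_z(u)$. So $(z,L)$ is not uniform.
\end{proof}

\begin{lemma}\label{lem:c2}
Let $H$ be heavy and $(z,H)$ regular, and let $u\in H$ be nonadjacent to $z$. Then at most one common neighbor of $u,z$ is joined to $u$ by a cross edge. Moreover $n(z,H)\ge q$. If $n(z,H)=q$, then the light members of $\cS_u(z)$ form a fan whose pencil is a vertex.
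\end{lemma}

\begin{proof}
Case (i) of Lemma \ref{lem:kinds} holds. If $y$ is a common neighbor and $uy$ is a cross edge, then its fan consists of all light members of $\cS_u(z)$. So there is at most one such $y$. The other common neighbors lie in the $q+1$ heavy members, with at most $q+1$ in each. Now use $c_2=(q+1)^2$.
\end{proof}

\begin{definition}
A node of a light clique $K$ is a pencil $\xi$ containing $K$ with $\phi(\xi)\simeq1$. Let $x\in K$. For a node $\xi\ne x$, the members of $\xi$ through $x$ are either $K$ and one heavy clique, or a fan. The class of $x$ in $K$ consists of $x$ and the nodes of the first sort.
\end{definition}

Let $K,L$ be adjacent light cliques and $z\in K\setminus L$. Since $(z,L)$ is regular, $K$ and $L$ have exactly two common nodes, and exactly one of these is in the class of $z$. In particular, any two light cliques through a vertex $x$ lie in a unique fan at $x$.

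Let $h(x)$ and $l(x)$ be the numbers of heavy and light cliques through $x$. Define $h^*(x)$ by
\[
l(x)=1+q+q^2h^*(x).
\]
In any light clique through $x$, the class of $x$ has $1+qh(x)$ nodes, by Lemmas \ref{lem:tight}(i) and \ref{lem:mixed}. The number of remaining nodes is $(l(x)-1)/q=1+qh^*(x)$.

\begin{lemma}\label{lem:class}
Let $x,y$ be distinct vertices of a light clique $K$. If $xy$ is plain, their classes in $K$ coincide. If $xy$ is a cross edge, their classes are complementary.
\end{lemma}

\begin{proof}
For the nodes $x$ and $y$ this is clear, so let $\xi$ be another node. Suppose $\xi$ contains a heavy clique $H$ through $x$. If $y\in H$, then $xy$ is plain and $\xi$ is in both classes. Otherwise $x$ and $\xi$ are points of $(y,H)$ on the block $K$. If $xy$ is plain, this pair is regular and $\xi$ is on a heavy block. If $xy$ is a cross edge, the pair is planar and $\xi$ is not on a heavy block. So the classes are equal in the first case and disjoint in the second.

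Suppose $xy$ is a cross edge and $\xi$ is not in the class of $x$. Take $L\ne K$ in the fan of $\xi$ at $x$. Then $y\notin L$, since two fans share at most one clique. The pair $(y,L)$ is regular with apex $x$. So $\xi$ is on its heavy block, and is in the class of $y$.
\end{proof}

Thus the pair $(h(x),h^*(x))$ is preserved along plain edges and reversed along cross edges. So there are integers $h\ge h'$ such that it always equals $(h,h')$ or $(h',h)$. Every edge lies in a light clique, so $l(x)\ge[D]$ and hence $h'\ge2$.

\section{Special cliques}

\begin{definition}
A vertex $x$ is rich if every light clique through $x$ contains a plain edge at $x$.
\end{definition}

\begin{lemma}\label{lem:rich}
If $h^*(x)=h'$, then $x$ is rich.
\end{lemma}

\begin{proof}
Put $a=a_1/(q+1)$. We work up to relative errors $O(\Lambda^{-1/5})$. Light cliques have $a$ vertices and heavy cliques have $qa$. By Lemma \ref{lem:weights},
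\[
k=\sum_{L\ni x}\omega_L\ell_L=\frac{q^2(h+h')a}{q+1}.
\]
Also $k\le a^2$ by (\ref{eq:ak}). So $qh'\le(q+1)a/(2q)\le3a/4$. A light clique through $x$ with no plain edge at $x$ would have at most $2+qh'$ vertices, which is too few.
\end{proof}

All the counts from here on are exact.

\begin{lemma}\label{lem:special}
Let $x$ be a rich vertex on a cross edge, and write $g=h(x)$, $g^*=h^*(x)$. Each light clique $K$ through $x$ is of one of two sorts.
\begin{enumerate}
\item {\rm Special:} $K$ contains $(q-1)g$ plain edges and $1+qg^*$ cross edges at $x$.
\item {\rm Ordinary:} $K$ contains $qg$ plain edges and $2+qg^*-g$ cross edges at $x$.
\end{enumerate}
Every cross edge at $x$ lies in the same number $r$ of special cliques, where $1\le r\le q+1$ and
\begin{equation}\label{eq:r}
(q-1)(1+qg^*-g)=(r-1)g^*.
\end{equation}
There are $m=1+(r-1)(1+qg^*)$ special cliques through $x$, and each heavy clique $H$ through $x$ has $\ell_H=q\,l(x)-m$.
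\end{lemma}

\begin{proof}
Let $H$ and $K$ range over the heavy and light cliques through $x$. If $xz$ is a plain edge of $K$ and $z\notin H$, then $(z,H)$ is regular with light block $K$. So $|H\cap K|\ge q$ by Lemma \ref{lem:c2}. Since $x$ is rich, for each $K$ this applies to all but at most one $H$. Since $g\ge2$, it then applies to the last $H$ as well. Thus $|H\cap K|\in\{q,q+1\}$ always.

By Lemma \ref{lem:tight}(iii), the common neighbors of an edge of $H\cap K$ lie in $H\cup K$. Therefore
\[
|H\cap K|=\ell_H+\ell_K-a_1 .
\]
Substituting this in $\sum_K(|H\cap K|-1)=\ell_H$, we find that $\ell_H$ does not depend on $H$. So $|H\cap K|$ depends only on $K$. Call $K$ special if this number is $q$, and ordinary otherwise. Put $\lambda=a_1+q+1-\ell_H$. Then $\ell_K=\lambda-1$ for special $K$, and $\ell_K=\lambda$ for ordinary $K$. The numbers of plain edges are as stated, and $\ell_H=q\,l(x)-m$, where $m$ is the number of special cliques.

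We show $m\ge1$. A pencil that contains $H$ and a light clique has $\phi\simeq1$, so it contains a light clique through $x$. If $m=0$, then all such pencils are vertices. So $n(z,H)\ge q+1$ for all $z$ near $H$, with strict inequality when $xz$ is a cross edge. This contradicts Theorem \ref{thm:sum}.

Next let $K$ be special, and let $\zeta$ be a node of $K$ outside the class of $x$. We show that $\zeta$ is a vertex. Take $K'\ne K$ in the fan of $\zeta$ at $x$. Take $u\ne x$ in $H\cap K'$, and take $z\in K\setminus H$ with $xz$ plain. The neighbors of $z$ in $H$ are the $q$ vertices of $H\cap K$, and $u$ is not among them. By Lemma \ref{lem:class}, $\zeta$ has a fan at $u$. Its members are adjacent to $K$, so they are the light members of $\cS_u(z)$. Now $\zeta$ is a vertex by Lemma \ref{lem:c2}.

Hence a special clique contains $1+qg^*$ cross edges at $x$. This gives $\lambda=(q-1)g+qg^*+2$, and the count in (ii) follows.

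Let a cross edge $xy$ lie in $r$ special cliques. By Lemma \ref{lem:dual}(ii), each common neighbor of $x,y$ lies in exactly one of the $q+1$ cliques through the edge. So $(q+1)\lambda-r=a_1+q+1$, that is,
\[
\ell_H=q\lambda-r .
\]
Thus $r$ does not depend on $y$. The $1+qg^*$ fans containing a given special clique all come from cross edges, and they partition the other light cliques through $x$. So $r\ge1$ and $m=1+(r-1)(1+qg^*)$. Equating $q\,l(x)-m$ with $q\lambda-r$ gives (\ref{eq:r}).
\end{proof}

\begin{theorem}\label{thm:AB}
We have $\beta=q[D+1]$. The vertex set has a partition $\cA\cup\cB$ such that the cross edges are exactly the edges between $\cA$ and $\cB$, and the following hold.
\begin{enumerate}
\item Each light clique is either special, with $q^D$ vertices in $\cA$ and $[D]$ in $\cB$, or ordinary, with $[D+1]$ vertices in $\cA$ and one in $\cB$.
\item In each light clique, the class of the $\cA$-vertices has $[D+1]$ nodes and the class of the $\cB$-vertices has $[D]$ nodes.
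\item Each $x\in\cA$ lies in $[D+1]$ light cliques. Exactly one of them is special, and it contains all neighbors of $x$ in $\cB$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a cross edge $xy$ with $(h(x),h^*(x))=(h,h')$. By Lemma \ref{lem:rich}, Lemma \ref{lem:special} applies to $x$. Suppose $r\ge2$. Then $h\le qh'$ by (\ref{eq:r}).

We claim that $y$ is then rich. Let a light clique $K$ contain a cross edge $yx'$. Lemma \ref{lem:special} applies to $x'$ with $(g,g^*)=(h,h')$, and shows that $K$ contains at least two cross edges at $x'$. By Lemma \ref{lem:class}, $K$ contains a plain edge at $y$. This proves the claim.

So (\ref{eq:r}) at $y$ gives $(q-1)(1+qh-h')=(r'-1)h$ with $r'\le q+1$. For $q\ge3$ the left side exceeds $qh$. For $q=2$ it lies strictly between $h$ and $2h$. Both are impossible.

Hence $r=m=1$ and $h=1+qh'$. It follows that $\lambda=l(x)=qh+1$ and $\ell_H=q(qh+1)-1$, and that $x$ is on $h$ cross edges. By (\ref{eq:par}),
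\[
q[D]+\beta=\lambda+\ell_H=qh+q(qh+1),\qquad q[D]\cdot\beta=q(h\ell_H+h)=qh\cdot q(qh+1).
\]
So $h=[D]$, $h'=[D-1]$ and $\beta=q[D+1]$.

Let $\cA$ and $\cB$ be the sets of vertices lying in $h$ and $h'$ heavy cliques, respectively. A plain neighbor $x'$ of $x$ is rich. As in the proof of Lemma \ref{lem:special}, all heavy cliques through $x'$ have the same size, which is $\ell_H+1$. Since $k>h\ell_H$, the vertex $x'$ is also on a cross edge. By connectivity every vertex of $\cA$ is on a cross edge. A light clique has more than $[D]=1+qh'$ vertices, so it meets $\cA$. All the assertions now follow from Lemma \ref{lem:special}.
\end{proof}

\section{The projective space and the hyperplane}

A heavy clique lies within $\cA$ or within $\cB$. Two adjacent heavy cliques $H,H'$ lie on the same side: for $z\in H'\setminus H$ the pair $(z,H)$ is regular, so $z$ is joined to $H$ by a plain edge (Lemma \ref{lem:c2}). Each node in the class of a vertex contains a heavy clique through that vertex. So we may speak of {\it $\cA$-nodes} and {\it $\cB$-nodes} without naming a light clique. Call an $\cA$-node {\it ideal} if it is not a vertex. From Section 9 and Theorem \ref{thm:AB} we have these facts.

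\begin{itemize}
\item Adjacent light cliques have exactly one common $\cA$-node and one common $\cB$-node.
\item All $\cB$-nodes of a special clique are vertices. So a special clique is adjacent to another light clique if and only if they share a vertex of $\cB$.
\item An ordinary clique has no ideal node, and a special clique has $[D]$ of them.
\end{itemize}

\begin{lemma}\label{lem:B}
Take $\cB$ as the set of points and the special cliques as lines. Each connected component is the geometry of $(D-1)$-subspaces and $D$-subspaces of a vector space over $\mathbb F_q$. The ideal nodes $\xi$ correspond bijectively to the $(D+1)$-subspaces $U_\xi$ of these vector spaces, and the light members of $\xi$ are the hyperplanes of $U_\xi$.
\end{lemma}

\begin{proof}
Each edge in $\cB$ lies in exactly one light clique, which is special. We check the conditions of Theorem \ref{thm:RS}. Lines have $[D]$ points. A heavy clique through a point meets each line in at most $q+1$ vertices, so the point is on at least $[D]$ lines. If $z\in\cB$ is near a special clique $L$, then the $\cB$-nodes among the points of $(z,L)$ are the $q+1$ on the heavy block, and they are vertices. This gives (ii). By Lemma \ref{lem:c2}, two points at distance $2$ have $(q+1)^2$ or $(q+1)^2-1$ common neighbors in $\cB$. By (ii) this number is divisible by $q+1$, which gives (iii). The first assertion follows.

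The light members of an ideal node $\xi$ are special, and any two share a vertex of $\cB$. Each vertex of $\cB$ on $\xi$ lies in exactly $q+1$ of them. So there are $1+q[D]=[D+1]$ of them, and they have no common vertex in $\cB$. Hence they are the hyperplanes of a $(D+1)$-subspace. Conversely, two hyperplanes of a $(D+1)$-subspace have a unique common $\cA$-node, and it is ideal by Theorem \ref{thm:AB}(iii).
\end{proof}

\begin{lemma}\label{lem:V}
There is a vector space $V$ of dimension $2D+1$ over $\mathbb F_q$ such that the $\cA$-nodes and the light cliques are the $(D+1)$-subspaces and $D$-subspaces of $V$, with the natural incidence.
\end{lemma}

\begin{proof}
Take the $\cA$-nodes as points and the light cliques as lines. Two lines meet exactly when they are adjacent, and then in one point. Each line has $[D+1]$ points, and each point is on $[D+1]$ lines. The space is connected, because every edge of $\Gamma$ lies in a light clique. We verify (ii) and (iii) of Theorem \ref{thm:RS}.

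(ii) Suppose the line $L$ is not on the point $\xi$ but meets a line on $\xi$. We need exactly $q+1$ lines on $\xi$ to meet $L$. If $\xi$ is a vertex, these are the light blocks of the regular pair $(\xi,L)$. If $\xi$ is ideal and $L$ is special, they are the hyperplanes of $U_\xi$ containing $L\cap U_\xi$. If $\xi$ is ideal and $L$ is ordinary, they are the members of $\xi$ through the unique vertex of $L$ in $\cB$.

(iii) Let $\xi,\eta$ be at distance $2$. We need exactly $q+1$ lines on $\xi$ to meet a line on $\eta$, and we may choose the order of the two points.

Suppose both are vertices. Then $\partial(\xi,\eta)=2$, and the lines in question are the light members of $\cS_\xi(\eta)$. If a pair $(\eta,H)$ with $\xi\in H$ were planar, then its points would be $\cA$-nodes outside the class of $\eta\in\cA$. So case (i) of Lemma \ref{lem:kinds} holds, as required.

Suppose both are ideal. Then the lines in question are the hyperplanes of $U_\xi$ containing the $(D-1)$-space $U_\xi\cap U_\eta$.

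Suppose $\xi$ is a vertex and $\eta$ is ideal. A line on $\xi$ meets a line on $\eta$ exactly when it contains a vertex $y\in\cB$ that is on $\eta$. Any such $y$ lies in the special clique $K$ through $\xi$. Two of them would span $K$ inside $U_\eta$, and then $\xi,\eta$ would be collinear. So $y$ is unique, and the lines in question are the $q+1$ cliques through the cross edge $\xi y$.

By Theorem \ref{thm:RS}, the points and lines are the $e$-subspaces and $(e+1)$-subspaces of an $n$-dimensional space, where $[e+1]=[n-e]=[D+1]$. Let $V$ be its dual.
\end{proof}

\begin{lemma}\label{lem:hyp}
There is a hyperplane $V_0$ of $V$ whose $D$-subspaces are the special cliques and whose $(D+1)$-subspaces are the ideal nodes.
\end{lemma}

\begin{proof}
A $(D+1)$-subspace has exactly one special hyperplane if it is a vertex, and only special hyperplanes if it is ideal. Suppose a $(D+2)$-subspace $T$ contains two ideal nodes $U,U'$. A hyperplane $U''$ of $T$ not containing $U\cap U'$ meets $U$ and $U'$ in distinct special subspaces, so it is ideal. Repeating this with $U''$ in place of $U'$, we find that every hyperplane of $T$ is ideal.

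Let $S$ be special. By the above, the $[D]$ ideal nodes containing $S$ form a subspace of the projective space of $V/S$. So they are the $(D+1)$-subspaces between $S$ and a hyperplane $V_S$ of $V$. Let $S'\subset V_S$ be a $D$-subspace with $\dim(S+S')=D+1$. Then $S+S'$ is ideal, so $S'$ is special. Every $(D+2)$-subspace between $S+S'$ and $V_S$ has only ideal hyperplanes, so $V_{S'}=V_S$. Grassmann graphs are connected, so all $D$-subspaces of $V_0=V_S$ are special.

Any special subspace lies in some vertex $U\in\cA$. The space $U\cap V_0$ contains a special hyperplane of $U$, and there is only one. So every special subspace lies in $V_0$. The description of the ideal nodes follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:gen} and \ref{thm:main}]
We may assume the setting of Definition \ref{def:setup}. If there is no cross edge, apply Corollary \ref{cor:gr}.

Otherwise, by Lemmas \ref{lem:V} and \ref{lem:hyp}, $\cA$ is the set of $(D+1)$-subspaces of $V$ not contained in $V_0$. A vertex $y\in\cB$ lies in $1+q+q^2[D]=[D+2]$ light cliques. These are $D$-subspaces that pairwise meet in dimension $D-1$, and there are too many to lie in a $(D+1)$-subspace. So they are all the $D$-subspaces containing a $(D-1)$-subspace $B_y$. One of them is special, so $B_y\subset V_0$. The map $y\mapsto B_y$ is injective, since two vertices share at most $q+1$ large cliques. Each special clique has $[D]$ vertices in $\cB$, so every $(D-1)$-subspace of $V_0$ is in the image.

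Two distinct vertices of $\Gamma$ are adjacent exactly when they lie in a common light clique, that is, when some $D$-subspace is incident with both. So $\Gamma$ is the graph of Example \ref{ex:tw}. This proves Theorem \ref{thm:gen}, and Theorem \ref{thm:main} is the case $\beta=q[D+1]$.
\end{proof}

\section{Remarks and open problems}

Finding large cliques and then quoting Theorem \ref{thm:RS} is the strategy of Metsch \cite{M95}. His method needs every edge to lie in a unique clique of the largest kind, and the cross edges show why it cannot reach $n=2D+1$. Treating a large clique as a single vector goes back to Hoffman \cite{H}. That idea was combined with the Bose--Laskar argument, for graphs with classical parameters, in \cite{KGLY}. What we have added is the use of the balanced set condition on these vectors, the exact formulas of Theorem \ref{thm:sum}, and the pencils.

The constant $D_0$ can be computed from the proof, but we have not done so. Our argument says nothing about small diameter.

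\begin{conjecture}
Theorem \ref{thm:main} holds with $D_0=3$.
\end{conjecture}

Sections 9--11 rest on exact incidence properties, whereas the estimates that establish them start from Lemma \ref{lem:cover}. This suggests the following step towards the conjecture.

\begin{problem}
For a graph with the intersection numbers of $J_q(2D+1,D)$ and $D\ge3$, prove that every edge lies in a clique with at least $[D+1]$ vertices.
\end{problem}

The tridiagonal pairs on the irreducible modules of the subconstituent algebra restrict the local eigenvalues for every $D\ge3$, and may be useful here. See \cite{GK} for this approach when $n=2D$, and \cite{BFK} for the local spectra of the twisted Grassmann graphs. The survey \cite{DKT} describes the classification program as a whole.

\end{document}
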